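\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Nonpositively curved submanifolds\\ of least codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonpositively curved $n$-manifold whose flat tangent subspaces have dimension at most $k$ needs codimension at least $n-k$ in Euclidean space. We settle the equality case. If the Ricci curvature is negative, the bound is attained only by local products of $k$ negatively curved submanifolds.
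\end{abstract}

It is a classical problem to decide how small the codimension of an isometric immersion $f\colon M^n\to\R^{n+p}$ can be when $M^n$ has nonpositive sectional curvature. If the curvature is negative then $p\ge n-1$, as shown by Cartan \cite{C} for constant curvature and by Otsuki \cite{O} in general. Call a subspace of $T_xM$ \emph{flat} if all its planes have zero curvature, and let $\kappa(x)$ be the largest dimension of such a subspace. Florit \cite{F} proved that in nonpositive curvature the second fundamental form vanishes on some subspace of dimension at least $n-p$. Thus the Cartan--Otsuki bound extends to
\begin{equation}\label{bound}
p\ge n-\kappa .
\end{equation}
Equality holds for any product of negatively curved submanifolds $M_a^{n_a}\subset\R^{2n_a-1}$, for instance, of pieces of hyperbolic spaces. The question is whether codimension below $n-1$ can be reached without taking products.

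Florit and Zheng \cite{FZ1} showed that if the index of relative nullity has its least possible value $\nu=n-2p$, then on an open dense subset $f$ is locally a product of $p$ hypersurfaces. They dealt with $\nu=n-2p+1$ in \cite{FZ2}. For negative Ricci curvature these results cover $n=2p$ and $n=2p-1$. In the remaining range $p+2\le n\le 2p-2$, the only splitting theorem we know of is due to Florit and requires flat normal bundle; see the discussion in \cite{FZ1}.

In this paper, we settle the case of equality in (\ref{bound}) for every dimension and codimension. If the Ricci curvature is negative, we show that $f$ is locally a product of $\kappa$ negatively curved submanifolds as above. The hypothesis is intrinsic, and $M^n$ is not assumed to be reducible. We also treat manifolds with nullity.

In fact, we prove that $M^n$ splits under a weaker hypothesis, namely, that the second fundamental form vanishes on no subspace of dimension greater than $n-p$. We do not know whether this last hypothesis can be removed. Example \ref{ex} shows that our algebraic lemma fails without it.

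\section{Preliminaries}

Let $\beta\colon V\times V\to W$ be a symmetric bilinear form, where $V$ and $W$ are real vector spaces of dimensions $n$ and $p$, and $W$ has a positive definite inner product. We write $\beta(S,S')$ for the span of the values of $\beta$ on $S\times S'$. If $U\subset W$ is a subspace, $\pi_U$ is the orthogonal projection onto $U$ and $\beta_U=\pi_U\circ\beta$. For $x\in V$ we set
$$
B_x=\beta(x,\cdot),\qquad V_x=\ker B_x,\qquad W_x=B_x(V).
$$
The \emph{kernel} of $\beta$ is $N(\beta)=\{x:B_x=0\}$, and $\rank\beta$ is the codimension of $N(\beta)$. The \emph{curvature tensor} of $\beta$ is
$$
R_\beta(x,y,z,w)=\la\beta(x,w),\beta(y,z)\ra-\la\beta(x,z),\beta(y,w)\ra,
$$
and $\beta$ is \emph{nonpositive} if $R_\beta(x,y,y,x)\le0$ for all $x,y$. A vector $x$ is \emph{asymptotic} if $\beta(x,x)=0$, and a subspace $T$ is asymptotic if $\beta(T,T)=0$.

Let $\beta$ be nonpositive, $y$ asymptotic, $a\in V_y$ and $b,e\in V$. Expand the curvature of the pair $a+te$, $y+tb$ in powers of $t$. There is no constant term, so the linear term $2t\la\beta(a,a),B_yb\ra$ vanishes and the quadratic term is nonpositive. Hence
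\begin{equation}\label{first}
\beta(V_y,V_y)\perp W_y,
\end{equation}
as observed in \cite{F}, and
\begin{equation}\label{second}
\la\beta(a,a),\beta(b,b)\ra+4\la B_ae,B_yb\ra\le\|B_ab+B_ye\|^2 .
\end{equation}

We need the following form of the lemmas of Otsuki and Florit. Extend $\beta$ complex bilinearly and let $Z(\beta)=\{z\in V^\C:\beta(z,z)=0\}$.

\begin{proposition}\label{cone}
If $\beta$ is nonpositive, the irreducible components of $Z(\beta)$ are the complexifications of the maximal asymptotic subspaces. In particular, there are finitely many of these, and each has dimension at least $n-\dim\beta(V,V)$.
\end{proposition}

\begin{proof}
If $z=x+iy\in Z(\beta)$, then $\beta(x,x)=\beta(y,y)$ and $\beta(x,y)=0$. Nonpositivity gives $\beta(x,x)=0$, and thus $\beta(z,\bar z)=0$. Let $Z'$ be a component and $z(s)$ a holomorphic parametrization of $Z'$ near a smooth point. The function $\beta(z(s),\overline{z(s')})$ is holomorphic in $s$, antiholomorphic in $s'$ and zero on the diagonal. Hence it is zero, and $\beta(Z',\overline{Z'})=0$. Therefore $Z'+\overline{Z'}$ is an irreducible subset of $Z(\beta)$ that contains the cones $Z'$ and $\overline{Z'}$. By maximality it equals $Z'$. So $Z'$ is a linear subspace invariant under conjugation. The dimension bound holds because $Z(\beta)$ is defined by $\dim\beta(V,V)$ equations.
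\end{proof}

We call $\beta$ \emph{extremal} if it is nonpositive and no asymptotic subspace has dimension greater than $r=n-p$. Then every maximal asymptotic subspace has dimension $r$, and Proposition \ref{cone} gives
\begin{equation}\label{count}
\dim\beta(S,S)\ge\dim S-r
\end{equation}
for any subspace $S\subset V$. Taking $S=V_y$ and using (\ref{first}), we obtain
\begin{equation}\label{perp}
W_y^\perp=\beta(V_y,V_y)\quad\text{for any asymptotic }y.
\end{equation}

Finally, we recall a result of Moore \cite{M1}. All manifolds are smooth and connected.

\begin{proposition}\label{moore}
Let $f\colon M_1\times\cdots\times M_s\to\R^N$ be an isometric immersion whose second fundamental form satisfies $\alpha(TM_a,TM_b)=0$ for $a\ne b$. Then, up to a rigid motion, $f$ is a product of isometric immersions $f_a\colon M_a\to\R^{N_a}$ with $\sum N_a=N$.
\end{proposition}

\section{The main lemma}

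This section is devoted to the proof of the following decomposition.

\begin{lemma}\label{main}
If $\beta$ is extremal, then $W$ is an orthogonal sum of subspaces $U$ that satisfy $\rank\beta_U\le\dim U+1$.
\end{lemma}

We first diagonalize $\beta$ along an asymptotic subspace. The common kernel is obtained by Moore's maximal rank argument \cite{M2}, combined with an orthogonality relation as in the proof of Lemma 4 of Dajczer and Vlachos \cite{DV}.

\begin{lemma}\label{pencil}
Let $\beta$ be extremal and $T$ a maximal asymptotic subspace. Choose $x\in T$ such that $B_x$ has maximal rank. Then there are an orthogonal splitting $W_x=E_1\oplus\cdots\oplus E_\ell$ into nonzero subspaces and distinct $\lambda_1,\dots,\lambda_\ell\in T^*$ with $\lambda_i(x)=1$ such that
$$
B_y=\sum_{i=1}^\ell\lambda_i(y)\,\pi_{E_i}B_x,\qquad y\in T.
$$
In particular,
\begin{equation}\label{sym}
\la B_ye,B_zb\ra=\la B_yb,B_ze\ra\quad\text{for }y,z\in T\text{ and }b,e\in V.
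\end{equation}
\end{lemma}

\begin{proof}
For $y\in T$ we have from (\ref{second}) that
\begin{equation}\label{third}
4\la B_ye,B_xb\ra\le\|B_yb+B_xe\|^2 .
\end{equation}
Let $e\in V_x$. Replacing $b$ by $tb$ we see that $B_ye\perp W_x$. On the other hand $B_ye\in W_x$, for otherwise $B_{x+ty}$ would have larger rank than $B_x$ for small $t\neq0$. Thus $V_x\subset V_y$, and then $W_y\subset W_x$ by (\ref{perp}). Hence $B_y=\Lambda_yB_x$ for an endomorphism $\Lambda=\Lambda_y$ of $W_x$.

Now (\ref{third}) reads $4\la\Lambda\xi,\eta\ra\le\|\xi+\Lambda\eta\|^2$ for $\xi,\eta\in W_x$. The choice $\xi=2\Lambda^t\eta-\Lambda\eta$ gives
$$
\|\Lambda^t\eta\|^2\le\la\Lambda\eta,\Lambda^t\eta\ra .
$$
Summing over an orthonormal basis, we get $\|\Lambda-\Lambda^t\|^2\le0$. So $\Lambda_y$ is symmetric, which is (\ref{sym}) for $z=x$. The vectors of maximal rank are dense in $T$, and hence (\ref{sym}) holds in general. It says that the $\Lambda_y$ commute. We take for $E_i$ their common eigenspaces.
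\end{proof}

\begin{lemma}\label{span}
Let $\beta$ be extremal with $n=p+1$, and let $S$ be the span of its asymptotic vectors. Then $\dim S=\dim\beta(S,V)+1$.
\end{lemma}

\begin{proof}
Set $U=\beta(S,V)$. By (\ref{count}) it suffices to show that $\dim S\ge\dim U+1$. Let $\varphi(z)=\beta(z,z)$ for $z\in V^\C$, and let $\tau\colon V^\C\to(V/S)^\C$ be the projection. For each asymptotic line $\R x$ fix splittings
$$
V_x=\R x\oplus K,\qquad V=V_x\oplus Q .
$$
There are no asymptotic planes, so $K$ contains no asymptotic line. By Proposition \ref{cone}, there is $c>0$ with $\|\varphi(k)\|\ge c\|k\|^2$ on $K^\C$, in any fixed norms. Since $\dim K=\dim W_x^\perp$, the homogeneous map $\varphi\colon K^\C\to(W_x^\perp)^\C$ is finite and onto.

We claim that $\tau$ is bounded on each fiber $\varphi^{-1}(w)$. If not, take a sequence of points $z$ in the fiber with $\|\tau z\|\to\infty$. We may assume that $z/\|z\|$ converges to a complex multiple of an asymptotic vector $x$. Write $z=sx+k+u$ with $k\in K^\C$ and $u\in Q^\C$. Then $|s|\to\infty$, $\|k\|+\|u\|=o(|s|)$ and
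$$
w=2sB_xu+\varphi(k)+\beta(2k+u,u).
$$
The $W_x$-component of this equation shows that $|s|\|u\|$ is bounded, because $B_x$ is injective on $Q$. Hence $u\to0$ and $\varphi(k)$ is bounded. Then $k$ and $\tau z=\tau(k+u)$ are bounded, a contradiction.

A bounded polynomial on an irreducible complex affine variety is constant. Thus $\tau$ takes finitely many values on each fiber of $\varphi$. Therefore the Zariski closure $H$ of the image of $(\tau,\varphi)$ is an irreducible variety of dimension at most $p$. Evaluating at $t^{-1}x+k+tu$ and letting $t\to0$, we see that $H$ contains
$$
H_x=\{(\tau k,\varphi(k)+\xi): k\in K^\C,\ \xi\in W_x^\C\}.
$$
This set projects onto $W^\C$, so it is Zariski dense in $H$. It follows that $H$ is invariant under translations by $W_x^\C$ for every asymptotic $x$, hence by $U^\C$. Since $H$ projects onto $(V/S)^\C$, we obtain
$$
p\ge\dim H\ge(p+1-\dim S)+\dim U. \qedhere
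$$
\end{proof}

We return to the situation of Lemma \ref{pencil}. For $1\le i\le\ell$, let $\Delta_i=\ker\lambda_i$, let $S_i$ be the sum of all asymptotic subspaces that contain $\Delta_i$, and set
$$
U_i=\beta(S_i,S_i).
$$
Fix $y_i\in\Delta_i$ with $\lambda_j(y_i)\ne0$ for all $j\neq i$. By Lemma \ref{pencil},
$$
W_{y_i}=\bigoplus_{j\ne i}E_j,\qquad \beta(\Delta_i,V_{y_i})=0,\qquad B_x(V_{y_i})=E_i,\qquad S_i+V_x\subset V_{y_i}.
$$

\begin{lemma}\label{piece}
The following facts hold.
\begin{itemize}
\item[(i)] $\dim S_i=\dim U_i+r$ and $E_i\subset U_i=\beta(S_i,V_{y_i})\subset W_{y_i}^\perp$.
\item[(ii)] $\beta(S_i,V)=U_i\oplus W_{y_i}$.
\item[(iii)] $\beta_{U_i}$ is nonpositive on $S_i+\R v$ for any $v\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $y=y_i$. Then $\beta$ induces a form on $V_y/\Delta_i$ with values in $W_y^\perp$, and $\dim V_y/\Delta_i=\dim W_y^\perp+1$. This form is extremal and its asymptotic vectors span $S_i/\Delta_i$. By Lemma \ref{span} we have $\dim\beta(S_i,V_y)=\dim S_i-r$, and (i) follows from (\ref{count}).

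Let $a\in V_y$ be asymptotic. By (\ref{perp}) for the induced form, the orthogonal complement of $B_a(V_y)$ in $W_y^\perp$ is $\beta(V_a\cap V_y,V_a\cap V_y)$. This space is orthogonal to $W_a$ by (\ref{first}). Thus $W_a\subset B_a(V_y)\oplus W_y$, and (ii) follows.

Now take $a\in S_i$ and $b\in V$. By (ii) there is $e\in V$ such that $B_ab=\beta_{U_i}(a,b)+B_ye$. Since $S_i$ is a sum of asymptotic subspaces containing $y$, we have from (\ref{sym}) that
$$
\la B_ae,B_yb\ra=\la B_ab,B_ye\ra=\|B_ye\|^2 .
$$
Then (\ref{second}) becomes $\la\beta(a,a),\beta(b,b)\ra\le\|\beta_{U_i}(a,b)\|^2$. This gives (iii), because $\beta(a,a)\in U_i$ and every plane in $S_i+\R v$ meets $S_i$.
\end{proof}

To compare the subspaces obtained in this way we vary the inner product. Let $\G$ be a nonempty set of inner products on $W$. A subspace of $W$ is \emph{stable} if its orthogonal complement is the same for all members of $\G$. Sums, intersections and orthogonal complements of stable subspaces are stable.

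Suppose that $\beta$ is extremal for every member of $\G$. The objects $E_i$, $\lambda_i$, $S_i$ and $U_i$ do not depend on the inner product. By (\ref{perp}), the space $W_y$ is stable for any asymptotic $y$. Hence
\begin{equation}\label{stable}
U_i=\beta(S_i,V)\cap W_{y_i}^\perp\quad\text{is stable.}
\end{equation}

A \emph{block} of a symmetric bilinear form $\gamma\colon V\times V\to W$ is a stable subspace $U$ such that $\rank\gamma_U\le\dim U+1$ and $\gamma_U$ is nonpositive for every member of $\G$.

\begin{lemma}\label{extend}
Let $\gamma\colon V\times V\to W$ be symmetric with $\dim W=p\ge1$. Let $S\subset V$ be a subspace of dimension $p+1$ that is spanned by asymptotic vectors and contains no asymptotic plane. Assume that $\gamma$ is nonpositive on $S+\R v$ for every member of $\G$ and every $v$ in a nonempty open set $\Omega\subset V$. Then $W$ is a sum of blocks.
\end{lemma}

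\begin{proof}
We use induction on $p$. The restriction of $\gamma$ to $S$ is extremal. So $\gamma(S,S)=W$, and $S$ contains finitely many asymptotic lines. Let $S^0=\{z\in V:\gamma(z,S)=0\}$. Then $S\cap S^0=0$, since otherwise $S$ would contain an asymptotic plane. Consider the algebraic set
$$
A=S+\{z\in S^0:\gamma(z,z)=0\}.
$$
If $A=V$, then $V=S\oplus N(\gamma)$ and $W$ itself is a block. Otherwise, we may assume that $\Omega$ is disjoint from $A$. For $v\in\Omega$, the restriction of $\gamma$ to $S\oplus\R v$ is then extremal with $r=2$ and has trivial kernel.

Fix $v\in\Omega$. Any asymptotic line $\R a\subset S$ lies in an asymptotic plane $T\subset S\oplus\R v$, and $T\cap S=\R a$. Apply Lemmas \ref{pencil} and \ref{piece} to $T$ in $S\oplus\R v$. Since the kernel is trivial, we have $\ell\ge2$. Hence $0<\dim U_i<p$ for all $i$. In particular, the present case does not occur if $p=1$. Moreover,
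\begin{equation}\label{cover}
\gamma(a,S)\subset\sum_{\lambda_i(a)\ne0}E_i\subset\sum_{\lambda_i(a)\ne0}U_i .
\end{equation}
If $\lambda_i(a)\ne0$, the line $\Delta_i$ is transversal to $S$. Then $S_i=\Delta_i\oplus S'$, where $S'=S_i\cap S$ is spanned by asymptotic lines of $S$. The space $U'=\gamma(S',S')$ equals $U_i$. Thus $U'$ is stable by (\ref{stable}), we have $\dim S'=\dim U'+1$, and $\gamma_{U'}$ is nonpositive on $S'+\R v$ for every member of $\G$.

Letting $a$ and $i$ vary, we obtain a family $\mathcal F(v)$ of subspaces $S'$. By (\ref{cover}), the corresponding spaces $U'$ span $W$. Only finitely many families are possible, because $S$ has finitely many asymptotic lines. So for one of them, say $\mathcal F$, the closure of $\{v\in\Omega:\mathcal F(v)=\mathcal F\}$ contains a nonempty open set $\Omega'$. By continuity, $\gamma_{U'}$ is nonpositive on $S'+\R v$ for all $S'\in\mathcal F$ and $v\in\Omega'$. By induction, each $U'$ is a sum of blocks of $\gamma_{U'}$. These are blocks of $\gamma$ since $U'$ is stable.
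\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Let $\G$ be the set of all inner products for which $\beta$ is nonpositive. Fix $T$ and $x$ as in Lemma \ref{pencil}, and set
$$
\hat S=T+\sum_iS_i,\qquad \hat U=\sum_iU_i .
$$
By Lemma \ref{piece} we have $\beta(\hat S,V)=\hat U$. We treat $\hat U$ and $\hat U^\perp$ separately.

Lemma \ref{extend} applies to $\beta_{U_i}$, with $S$ a complement of $\Delta_i$ in $S_i$. Hence $\hat U$ is a sum of finitely many blocks. If $U$ is a block, then $\la\cdot,\cdot\ra+\la\pi_U\cdot,\pi_U\cdot\ra$ belongs to $\G$. The projection onto any other block is self-adjoint for both inner products, and so it commutes with $\pi_U$. Therefore two blocks with trivial intersection are orthogonal.

Set $e(U)=\rank\beta_U-\dim U$. Since $N(\beta_{U+U'})=N(\beta_U)\cap N(\beta_{U'})$ and $N(\beta_{U\cap U'})\supset N(\beta_U)+N(\beta_{U'})$, we have
\begin{equation}\label{submod}
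e(U+U')+e(U\cap U')\le e(U)+e(U').
\end{equation}
We claim that $e(U)\ge1$ if $0\ne U\subset\hat U$. The cone $Z(\beta)$ has dimension $r$ and is cut out of $Z(\beta_U)$ by $p-\dim U$ homogeneous equations. Thus $\dim Z(\beta_U)\le n-\dim U$. If $e(U)\le0$, then $N(\beta_U)$ already has this dimension, and so it contains every asymptotic vector. But then $U\perp\beta(\hat S,V)=\hat U$, which proves the claim.

Join two of our blocks if they intersect nontrivially, and add up the blocks in each connected component of the resulting graph. These sums are mutually orthogonal. By (\ref{submod}) and the claim, each of them has $e\le1$.

It remains to consider $\hat U^\perp$. For a subspace $A\subset V_x$ set
$$
\delta(A)=\dim A-\dim\beta(A,V_x).
$$
Then $\delta\le r$ by (\ref{count}), and $\delta(A+A')+\delta(A\cap A')\ge\delta(A)+\delta(A')$. Hence a sum of subspaces with $\delta=r$ also has $\delta=r$. Clearly $\delta(T)=r$. Let $A_i=S_i\cap V_x$ and $U_i'=U_i\cap W_x^\perp$, so that $U_i=E_i\oplus U_i'$. We have
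$$
B_x(S_i)\subset E_i,\qquad \beta(A_i,V_x)\subset U_i' .
$$
As $\dim S_i=r+\dim E_i+\dim U_i'$, it follows that $\delta(A_i)=r$ and that both inclusions are equalities. Therefore $A=T+\sum A_i$ has dimension $r+\dim\sum U_i'$, and
$$
\dim\hat S\ge\dim A+\dim W_x=r+\dim\hat U .
$$
Since $\hat S\subset N(\beta_{\hat U^\perp})$, we conclude that $e(\hat U^\perp)\le0$.
\end{proof}

\section{A splitting criterion}

Lemma \ref{main} splits the normal space but not the tangent space, since there may be many linear relations between the summands. In this section, we show that the second Bianchi identity removes these relations once the summands are suitably grouped.

Let $N_1,\dots,N_s$ be proper subspaces of $V$ of codimensions $m_1,\dots,m_s$. For a set $J$ of indices, write $N_J=\bigcap_{a\in J}N_a$. We consider the condition
\begin{equation}\label{sparse}
\codim N_J\ge 2+\sum_{a\in J}(m_a-1)\quad\text{whenever } |J|\ge2 .
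\end{equation}
For $v\notin\bigcup N_a$, let $F(v)$ be the kernel of the natural map
$$
q_v\colon V\to\bigoplus_aV/(N_a+\R v).
$$
Part (i) of the next lemma is a case of Lov\'asz's theorem on Dilworth truncations \cite{L}. We give a proof that also yields the other two parts.

\begin{lemma}\label{generic}
Assume that $s\ge2$ and that (\ref{sparse}) holds. Then there is a nonempty open set $\Omega\subset V\setminus\bigcup N_a$ with the following properties.
\begin{itemize}
\item[(i)] $q_v$ is onto for $v\in\Omega$.
\item[(ii)] $F(v)\cap N_a\not\subset N_b$ for $v\in\Omega$ and $a\ne b$.
\item[(iii)] The subspaces $F(v)\cap N_a$, $v\in\Omega$, span $N_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Over the open set where $q_v$ has maximal rank, the spaces $F(v)$ form a smooth bundle. Define $c_a\in F(v)^*$ by $w-c_a(w)v\in N_a$. Then $c_a(v)=1$, so any two of these forms are equal or linearly independent. Partition the indices according to equality of the $c_a$. Let $\Omega$ be a small neighborhood of a vector for which the number of classes is largest. The partition is then constant on $\Omega$. For each class $J$, choose a smooth section $w_J$ of $F$ over $\Omega$ such that $c_b(w_J)$ is zero for $b\in J$ and nowhere zero for $b\notin J$.

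Fix $v\in\Omega$. Differentiating $w_J$ at $v$ in the direction of $z\in V$ gives
$$
dw_J(z)\in N_J,\qquad q_v(dw_J(z))=D_J\,q_v(z),
$$
where $D_J$ multiplies the $b$-th summand by $c_b(w_J(v))$. Thus $I=q_v(V)$ is invariant under every $D_J$. The product of the $D_{J'}$ with $J'\ne J$ is a nonzero multiple of the projection onto the summands indexed by $J$. Hence $I$ is the direct sum of its projections $I_J$, and $q_v(dw_J(V))=\bigoplus_{J'\ne J}I_{J'}$.

Since $F(v)=(F(v)\cap N_J)\oplus\R v$, the subspace
$$
dw_J(V)+(F(v)\cap N_J)\subset N_J
$$
has codimension at most $1+\dim I_J\le1+\sum_{a\in J}(m_a-1)$ in $V$. By (\ref{sparse}), the class $J$ consists of a single index $a$, and this is (ii). Then the above subspace equals $N_a$ and $\dim I_J=m_a-1$. The latter gives (i). The former gives (iii), because $dw_J(V)$ lies in the span of the values of $w_J$.
\end{proof}

The \emph{nullity} of an algebraic curvature tensor $R$ is $\{x:R(x,\cdot,\cdot,\cdot)=0\}$, and its codimension is the \emph{rank} of $R$. The rank is at least two if $R\neq0$.

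\begin{proposition}\label{split}
Let the curvature tensor of a Riemannian manifold be a sum $R=R_1+\cdots+R_s$ of smooth algebraic curvature tensors of constant ranks $m_a\ge2$, whose nullities $N_a$ satisfy (\ref{sparse}) at every point. Then the distributions $P_a=N_a^\perp$ are mutually orthogonal. Moreover, each point of an open dense subset has a neighborhood that is a Riemannian product $M_1\times\cdots\times M_s$ with $P_a\subset TM_a$.
\end{proposition}

\begin{proof}
We may assume that $s\ge2$. Apply Lemma \ref{generic} to a tangent space $V$. For $v\in\Omega$ and $a\ne b$ set
$$
F_a=\bigcap_{c\ne a}(N_c+\R v),\qquad L_{ab}=F_a\cap N_b .
$$
By part (i) we have $F_a+N_a=V$ and $\sum_{b\ne a}F_b=N_a+\R v$. Using part (ii) and $F_b=L_{ba}\oplus\R v$, we obtain
\begin{equation}\label{L}
L_{ab}+N_a=V,\qquad \sum_{b\ne a}L_{ba}=N_a .
\end{equation}
Notice that $R_c(X,Y)=0$ if $X,Y\in N_c+\R v$.

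We first show that $N_a$ is totally geodesic. Let $w\in F(v)\cap N_a$. For each index $c$, let $k_c\in N_c$ be the vector that differs from $w$ by a multiple of $v$, and extend it to a section of $N_c$. Then $k_a=w$ at the given point, and
$$
(\nabla_XR_c)(Y,Z,v,w)=-R_c(Y,Z,v,\nabla_Xk_c).
$$
The second Bianchi identity says that the sum of these terms over $c$ and over the cyclic permutations of $X,Y,Z$ is zero. If $X\in L_{ba}$ and $Y,Z\in L_{ab}$, only one term remains, and we get
$$
R_a(Y,Z,v,\nabla_Xk_a)=0 .
$$
By (\ref{L}), this holds for all $Y,Z\in V$ and $X\in N_a$. If $z\in F_a$ is small, then $v+z\in\Omega$ and $w\in F(v+z)\cap N_a$. Hence we may replace $v$ in the last equation by any vector of $F_a$, and therefore by any vector of $V$. Thus $\nabla_Xk_a\in N_a$. The $P_a$-component of $\nabla_Xk$ is tensorial in $k\in N_a$, so part (iii) shows that $N_a$ is totally geodesic.

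Next, we prove that each $R_a$ satisfies the second Bianchi identity. Let $C_a(X,Y,Z;U,U')$ be the cyclic sum of $(\nabla_XR_a)(Y,Z,U,U')$ over $X,Y,Z$. It is alternating in each of the two groups of arguments. Since $N_a$ is totally geodesic, $C_a$ vanishes whenever two of its five arguments lie in $N_a$. Consequently, for $b\ne a$ the tensor $C_b$ vanishes if $X,Y,Z\in F_a$, and also if $X,Y,U,U'\in F_a$. As $\sum_bC_b=0$, the same is true of $C_a$. Decomposing each argument according to $V=F_a+N_a$, we conclude that $C_a=0$.

Regard $R_a$ as a $2$-form with values in the endomorphisms of the tangent bundle. We have shown that $d^\nabla R_a=0$. Hence $[R\wedge R_a]=d^\nabla d^\nabla R_a=0$. Evaluating this $4$-form at $X,Y\in L_{ab}$ and $Z,Z'\in L_{ba}$ gives
$$
[R_b(Z,Z'),R_a(X,Y)]=0 .
$$
By (\ref{L}), this holds for arbitrary arguments and $P_a\cap P_b=0$. The product of the two commuting operators has image in $P_a\cap P_b$, so it is zero. Since the images of the operators $R_b(Z,Z')$ span $P_b$, we obtain $P_b\subset N_a$. That is, $P_a\perp P_b$.

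Finally, call a family of mutually orthogonal distributions $D_a\supset P_a$ \emph{admissible} if each $D_a$ is parallel along $N_a$. The $P_a$ form such a family. Given an admissible family, let $D_a'$ be spanned by $D_a$ and the vectors $\nabla_XY$, where $X$ and $Y$ are sections of $P_a$ and $D_a$. We restrict to an open set where $D_a'$ has constant rank. For $b\ne a$, the distribution $D_b$ is parallel along $P_a\subset N_b$, and hence $D_a'\perp D_b$. If $Z\in N_a$, then $R(Z,X)=0$ and so
$$
\nabla_Z\nabla_XY=\nabla_X\nabla_ZY+\nabla_{[Z,X]}Y\in D_a' .
$$
Thus the family remains admissible when $D_a$ is replaced by $D_a'$. After finitely many such steps, we find inside any open set a smaller one where all the $D_a$ are parallel. Add $(\sum D_a)^\perp$ to $D_1$ and apply the local de Rham theorem.
\end{proof}

\section{The results}

We now combine Lemma \ref{main} with Proposition \ref{split}. We denote by $\mu(x)$ the dimension of the nullity of the curvature tensor of $M^n$ at $x$. Thus $\mu=0$ if the Ricci curvature is negative. By an asymptotic subspace of an immersion we mean one of its second fundamental form $\alpha$.

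\begin{theorem}\label{asym}
Let $f\colon M^n\to\R^{n+p}$ be an isometric immersion of a manifold with nonpositive sectional curvature and no flat points. Assume that no asymptotic subspace has dimension greater than $n-p$. Then each point of an open dense subset has a neighborhood on which $\mu$ is constant and that is a Riemannian product $M_1\times\cdots\times M_s$ of
$$
s\ge n-p-\mu
$$
factors without flat points. If $s=n-p-\mu$, then $f$ is a product of isometric immersions of these factors.
\end{theorem}

\begin{proof}
At each point, the form $\beta=\alpha$ is extremal and $R=R_\beta$ by the Gauss equation. We claim that $R_\beta$ is a sum of nonzero algebraic curvature tensors $R_1,\dots,R_s$ such that:
\begin{itemize}
\item[(a)] their nullities $N_a$ satisfy (\ref{sparse});
\item[(b)] their ranks satisfy $\sum(m_a-1)\le p$;
\item[(c)] if equality holds in (b), then $\beta$ is a sum of symmetric bilinear forms $\beta_a$ with $N(\beta_a)=N_a$.
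\end{itemize}
Start with the curvature tensors of the forms $\beta_U$ given by Lemma \ref{main}, and discard those that vanish. Then (b) holds. If (\ref{sparse}) fails for some $J$, replace the corresponding forms by their sum, and discard it if its curvature tensor vanishes. The forms take values in orthogonal subspaces, so their curvature tensors add up. The new tensor has rank at most $\codim N_J\le1+\sum_{a\in J}(m_a-1)$, and hence $\sum(m_a-1)$ does not increase. After finitely many steps we reach (a). If equality holds in (b) at the end, then no nonzero form was discarded, and at every stage the kernel of each form was equal to the nullity of its curvature tensor. This gives (c).

We must also choose the $R_a$ smoothly. The conditions above are semialgebraic in $(\beta,R_1,\dots,R_s)$, and $s\le p$. By semialgebraic choice and stratification \cite{BCR}, the set of extremal forms is a finite union of smooth embedded submanifolds, on each of which $s$ and the $m_a$ are constant and the $R_a$ are smooth functions of $\beta$. In local orthonormal frames, $\alpha$ is a smooth map into that set. The preimages of the submanifolds form a finite cover by locally closed sets, so the union of their interiors is dense.

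On these interiors Proposition \ref{split} applies. Since the $P_a$ are mutually orthogonal, we have $\sum m_a=n-\mu$. Therefore
\begin{equation}\label{number}
s=n-\mu-\sum_a(m_a-1)\ge n-\mu-p .
\end{equation}
In the case of equality, (c) gives $\alpha(TM_a,TM_b)=0$ for $a\ne b$, and we use Proposition \ref{moore}.
\end{proof}

The next result describes the case of equality in (\ref{bound}).

\begin{theorem}\label{equality}
Let $f\colon M^n\to\R^{n+p}$, $p\ge1$, be an isometric immersion of a manifold with nonpositive sectional curvature such that $p=n-\kappa$ everywhere. Then, around each point of an open dense subset, $f$ is a product of $\kappa-\mu$ isometric immersions
$$
f_a\colon M_a^{n_a}\to\R^{n_a+p_a},\qquad p_a\geq 1,
$$
where the curvature tensor of $M_a$ has rank $p_a+1$ and all planes orthogonal to its nullity have negative curvature. Conversely, any product of such immersions satisfies $p=n-\kappa$.
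\end{theorem}

\begin{proof}
Asymptotic subspaces are flat, so Theorem \ref{asym} applies. We keep the notation of its proof. The nullity of $M^n$ together with one line from each $P_a$ spans a flat subspace. Hence $\mu+s\le\kappa=n-p$, and equality holds in (\ref{number}). Thus $f$ is a product of immersions $f_a$ and $\sum(m_a-1)=p$.

No $P_a$ contains a flat plane, since this would give a flat subspace of dimension $\kappa+1$. So the flat subspaces of $M_a$ have dimension at most $n_a-m_a+1$. By (\ref{bound}), the codimension of $f_a$ satisfies $p_a\ge m_a-1$. Since $\sum p_a=p$, we obtain $p_a=m_a-1$.

For the converse, observe that a subspace of such a product is flat exactly when its projection to each $P_a$ has dimension at most one. Hence $\kappa=n-\sum(m_a-1)=n-p$.
\end{proof}

For negative Ricci curvature there is no exceptional set.

\begin{theorem}\label{ricci}
Let $M^n$ have nonpositive sectional curvature and negative Ricci curvature, and assume that its flat subspaces have dimension at most $k$. Then any isometric immersion $f\colon M^n\to\R^{2n-k}$ is, around every point, a product of $k$ isometric immersions
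$$
f_a\colon M_a^{n_a}\to\R^{2n_a-1},\qquad n_a\ge2,
$$
of manifolds with negative sectional curvature. The decomposition is global if $M^n$ is complete and simply connected.
\end{theorem}

\begin{proof}
By (\ref{bound}) we have $\kappa=k$ everywhere, and Theorem \ref{equality} gives the local statement on an open dense subset. Passing to limits, we see that every tangent space is an orthogonal sum $P_1\oplus\cdots\oplus P_k$ with $\dim P_a\geq 2$, and that $R$ is the direct sum of its restrictions to the $P_a$. As before, $\kappa=k$ forces negative curvature on each $P_a$.

Let $A$ be a symmetric endomorphism of a tangent space that commutes with all the operators $R(X,Y)$. Then $A$ preserves $P_a$, which is spanned by the images of these operators for $X,Y\in P_a$. Eigenvectors of $A$ with distinct eigenvalues span a flat plane, so $A$ is scalar on each $P_a$. Thus the endomorphisms $A$ form a space of constant dimension $k$, and hence a smooth vector bundle. A local section with $k$ distinct eigenvalues shows that the $P_a$ are smooth and unique up to order.

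The $P_a$ are parallel and satisfy $\alpha(P_a,P_b)=0$ for $a\ne b$ on a dense subset, hence everywhere. The result follows from the de Rham theorem and Proposition \ref{moore}, and the codimensions are determined as in Theorem \ref{equality}.
\end{proof}

\begin{corollary}
Let $M^n$ be as in Theorem \ref{ricci} with $k\ge2$. If no open subset of $M^n$ is a Riemannian product, then no open subset admits an isometric immersion into $\R^{2n-k}$. In particular, this holds for every irreducible symmetric space of noncompact type and rank $k\ge2$.
\end{corollary}

For a product of $k$ negatively curved manifolds we have $\kappa=k$, and the distributions $P_a$ above are tangent to the factors. Thus Proposition \ref{moore} gives the following.

\begin{corollary}
Let $M^n=M_1\times\cdots\times M_k$, where each factor has dimension at least two and negative sectional curvature. Then any isometric immersion of $M^n$ into $\R^{2n-k}$ is a product of isometric immersions of the factors.
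\end{corollary}

The decomposition theorem in \cite{M1} requires codimension $k$, and so it covers this statement when all factors are surfaces. Those in \cite{DV} require $2p<n$, whereas here $2p\ge n$.

\begin{example}\label{ex}
Lemma \ref{main} fails for nonpositive forms that are not extremal. The following form is a real instance of the rank four entangled states with positive partial transpose known in quantum information theory; compare \cite{B}. For $a=(s,v)$ and $b=(t,u)$ in $\R\oplus\C=\R^3$, set
$$
B(a,b)=(su+v\bar u,\ tv+\bar u\bar v)\in\C^2=\R^4 .
$$
Then
\begin{align*}
\la B(a,b),B(a',b')\ra={}&ss'\re(u\bar u')+tt'\re(v\bar v')+2\re(u\bar u')\re(v\bar v')\\
&+\re\big((s\bar v'+s'\bar v)uu'\big)+\re\big((tu'+t'u)vv'\big)
\end{align*}
is symmetric in $b$ and $b'$. For $z=(a,b)$ and $z'=(a',b')$ in $\R^6$, define $\beta(z,z')=B(a,b')+B(a',b)$. It follows that
$$
R_\beta(z,z',z',z)=-\|B(a,b')-B(a',b)\|^2\le0 .
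$$
Here $n-p=2$, while $\{b=0\}$ is an asymptotic subspace of dimension three.

For $\xi=(\xi_1,\xi_2)\ne0$, the $3\times3$ matrix $\la B,\xi\ra$ has rank at least two. In fact, if $\xi_1\xi_2\neq0$, its $(s,t)$ entry is zero but the row and the column through that entry are not. If $\xi_1\xi_2=0$, its $(v,u)$ block is invertible. Hence $\rank\beta_U\ge4$ for any $U\ne0$, and $\rank\beta=6$. Since any nontrivial splitting of $\R^4$ has a summand of dimension at most two, there is no decomposition as in Lemma \ref{main}.
\end{example}

We leave open whether every $M^n\subset\R^{n+p}$ with nonpositive sectional curvature, negative Ricci curvature and $p\le n-2$ is locally reducible on an open dense subset. By Theorem \ref{asym}, a counterexample must have asymptotic subspaces of dimension greater than $n-p$.

\end{document}
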